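\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Manifolds with almost displaceable boundary]{Simplicial volume of compact manifolds with almost displaceable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the interior of a connected, oriented, compact manifold $V$ of dimension at least $2$. When the boundary groups are amenable, Kim and Kuessner identified the simplicial volume of $M$ with the relative simplicial volume of $V$, and with the Lipschitz simplicial volume if that is finite. We extend these equalities, and the isometry in bounded cohomology behind them, beyond amenable groups. Our class contains Thompson's group $F$, the Lodha--Moore group, all wreath products $G\wr\Z$ and all groups with commuting conjugates. We also show that some hypothesis is needed: in every dimension at least $5$, the simplicial volume of $M$ can be finite and strictly larger than that of $V$.
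\end{abstract}

\maketitle

\section{Introduction}

Gromov's simplicial volume \cite{Gro82} measures the fundamental class of a manifold by the $\ell^1$--norm $\|\sum a_i\sigma_i\|_1=\sum|a_i|$ on real singular chains. A manifold with boundary gives rise to several such invariants.

Let $V$ be a connected, oriented, compact $n$--manifold with interior $M$. The \emph{relative simplicial volume} $\|V,\partial V\|$ is the infimum of the norms of the relative fundamental cycles of $V$. The \emph{simplicial volume} $\|M\|$ is the infimum of the norms of the locally finite fundamental cycles of $M$. Given a Riemannian metric $g$, the \emph{geometric} or \emph{Lipschitz simplicial volume} $\|M,g\|_\Lip$ is obtained by allowing only those locally finite cycles whose simplices have a common Lipschitz constant. One always has
$$\|V,\partial V\|\le\|M\|\le\|M,g\|_\Lip ,$$
and the last two numbers may be infinite. The basic criterion for equality is the following.

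\begin{theorem}[Kim and Kuessner \cite{KK15}]\label{thm:KK}\
\begin{enumerate}
\item If all path components of a subspace $A\subset X$ have amenable fundamental group, then $H^n_b(X,A)\to H^n_b(X)$ is an isometric isomorphism for $n\ge2$.
\item If $\dim V\ge2$ and all components of $\partial V$ have amenable fundamental group, then $\|V,\partial V\|=\|M\|$. This number equals $\|M,g\|_\Lip$ if the latter is finite.
\end{enumerate}
\end{theorem}

Part (1) was obtained independently for countable CW pairs in \cite{BBF14}. Capovilla \cite{Cap} allowed additional non-amenable components, which are kept in both cohomology groups. He assumes that the subspace is $\pi_1$--injective and induces isomorphisms on all higher homotopy groups.

Many non-amenable groups are now known to be \emph{boundedly acyclic}, meaning that their real bounded cohomology vanishes in positive degrees \cite{Mon22,CFLM1}. For such groups the long exact sequence still gives an isomorphism in (1), but it does not give an isometry. Accordingly, the gluing theorem of Li, L\"oh and Moraschini \cite{LLM} for boundedly acyclic boundaries controls the vanishing of the simplicial volume and not its value. In the other direction, Frigerio and Moraschini \cite[Introduction]{FM23} point out that no example with $\|V,\partial V\|<\|M\|<\infty$ was known. In this paper we prove the exact statements for a large class of non-amenable groups, and we construct such examples.

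Call a subgroup $H\le\Gamma$ \emph{displaceable in $\Gamma$} if for every $m$ there are $w_1,\dots,w_m\in\Gamma$ with
$$[w_iHw_i^{-1},w_jHw_j^{-1}]=1\quad\text{for all } i\ne j$$
(compare \cite{BIP08,Kot08}). Recall that $\Lambda_0\le\Lambda$ is \emph{co-amenable} if $\Lambda/\Lambda_0$ carries a $\Lambda$--invariant mean. We call $\Lambda\le\Gamma$ \emph{almost displaceable in $\Gamma$} if it has a co-amenable subgroup $\Lambda_0$ whose finitely generated subgroups are all displaceable in $\Gamma$. A group is \emph{almost displaceable} if it is so in itself.

Amenable groups are almost displaceable, with $\Lambda_0=1$. So are all the groups named in the abstract, and every finitely presented group embeds in a finitely presented almost displaceable group (Section \ref{sec:lln}).

\begin{theorem}\label{thm:A}
Let $(X,Y)$ be a pair of topological spaces, let $A$ be a union of path components of $Y$, and put $B=Y-A$. If all path components of $A$ have almost displaceable fundamental group, then
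$$H^n_b(X,Y)\to H^n_b(X,B)$$
is an isometric isomorphism for $n\ge2$.
\end{theorem}

The case $B=\emptyset$ extends Theorem \ref{thm:KK}(1). For amenable groups, Theorem \ref{thm:A} removes the homotopical assumptions from Capovilla's result. The proof also shows that almost displaceable groups are boundedly acyclic. For groups with commuting conjugates this appears to be new. It was known in degree $2$ \cite{FL23}, and in all degrees under the stronger assumption of commuting cyclic conjugates \cite{CFLM1}; see \cite{CFLM2} for a comparison.

For the simplicial volume only the images of the fundamental groups matter, and tameness is not required. A subspace $A$ is \emph{almost displaceable in $X$} if the image of $\pi_1(A,x)$ is almost displaceable in $\pi_1(X,x)$ for every $x\in A$. For a compact set $K\subset M$, let $\|M,M-K\|$ be the seminorm of the orientation class $[M,M-K]\in H_n(M,M-K)$.

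\begin{theorem}\label{thm:B}
Let $M$ be a connected, oriented manifold without boundary, of dimension at least $2$. Let $K\subset M$ be a compact set such that $M-K$ is almost displaceable in $M$. If $\|M\|$ is finite, then
$$\|M,M-K\|=\|M\|.$$
This number equals $\|M,g\|_\Lip$ for every Riemannian metric $g$ for which the latter is finite.
\end{theorem}

Together with L\"oh's finiteness criterion, this gives the extension of Theorem \ref{thm:KK}(2).

\begin{corollary}\label{cor:C}
Let $V$ be a connected, oriented, compact manifold of dimension at least $2$ with interior $M$. If all components of $\partial V$ have almost displaceable fundamental group, then
$$\|V,\partial V\|=\|M\|.$$
This number equals $\|M,g\|_\Lip$ if the latter is finite.
\end{corollary}

We also obtain subadditivity under gluing, with no loss of constants, and a proportionality principle (Corollaries \ref{cor:cut} and \ref{cor:prop}). Finally, the hypothesis on the boundary cannot be replaced by finiteness of $\|M\|$.

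\begin{theorem}\label{thm:D}
For every $n\ge5$ there are connected, oriented, compact smooth $n$--manifolds $V_1,V_2,\dots$ with connected, $\pi_1$--injective boundary whose interiors $M_d$ satisfy
$$\sup_d\|V_d,\partial V_d\|<\infty,\qquad \|M_d\|<\infty\ \text{ for all }d,\qquad \lim_{d\to\infty}\|M_d\|=\infty .$$
\end{theorem}

We do not know whether bounded acyclicity alone suffices in Theorem \ref{thm:A} or in Corollary \ref{cor:C}.

\section{Bounded cohomology}

This section proves Theorem \ref{thm:A}. For amenable groups one moves the vertices lying in $A$ and averages with an invariant mean, an idea that goes back to Gromov \cite{Gro82}. We use much less than an invariant mean: a fixed point in one particular compact convex set is enough. This set is introduced in Section \ref{sec:random}, and the fixed point is found in Section \ref{sec:lln}. Sections \ref{sec:cones} and \ref{sec:isometry} turn it into an operator on cochains.

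Coefficients are real throughout. We write $C^*_b(X,Y)$ for the bounded singular cochains vanishing on all simplices in $Y$, with the supremum norm. Its cohomology $H^*_b(X,Y)$ carries the quotient seminorm.

\subsection{Preliminaries about random maps}\label{sec:random}

Let $\Gamma$ be a group and $\Omega$ a set. A bounded real function $\Phi$ on the set of maps $f\colon\Omega\to\Gamma$ is \emph{local} if it depends only on the restriction of $f$ to some finite set. A \emph{random map} $\Omega\to\Gamma$ is a linear functional $E$ on local functions such that
$$\inf\Phi\le E[\Phi(f)]\le\sup\Phi .$$
This is a finitely additive relative of Monod's randomorphisms \cite{Mon06}. By Tychonoff's theorem, random maps form a compact convex set for the topology of pointwise convergence.

A map $r\colon\Omega'\to\Omega$ defines a pullback by $(r^*E)[\Phi(f)]=E[\Phi(f\circ r)]$. For an inclusion we call this the restriction of $E$. If a subgroup $\Lambda\le\Gamma$ acts on $\Omega$, put
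$$({}^\gamma f)(s)=\gamma f(\gamma^{-1}s),\qquad(\gamma E)[\Phi(f)]=E[\Phi({}^\gamma f)]\qquad(\gamma\in\Lambda).$$
This is a continuous affine action on random maps, and it commutes with pullback along equivariant maps. The same formulas carry a random map on $Z\subset\Omega$ to one on $\gamma Z$. Groups act on themselves by left multiplication.

Let $\mathcal A^k$ be the space of bounded, alternating, $\Gamma$--invariant functions on $\Gamma^{k+1}$. We call $E$ \emph{null} if
$$E[\varphi(f(s_0),\dots,f(s_k))]=0\qquad\text{for all }k\ge1,\ \varphi\in\mathcal A^k,\ s_0,\dots,s_k\in\Omega .$$
Evaluation at a constant map is null. Nullity is preserved by pullbacks, translations, convex combinations and limits. So the null random maps $\Gamma\to\Gamma$ form a non-empty compact convex $\Gamma$--space $\mathcal N(\Gamma)$.

A subgroup of $\Gamma$ is \emph{negligible} if it fixes a point of $\mathcal N(\Gamma)$. This property is invariant under conjugation. A subspace $A$ is \emph{negligible in $X$} if the image of $\pi_1(A,x)$ is negligible in $\pi_1(X,x)$ for all $x\in A$.

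\begin{lemma}\label{lem:closure}
Each of the following conditions implies that $\Lambda\le\Gamma$ is negligible.
\begin{enumerate}
\item There is a $\Lambda$--fixed null random map $\Lambda\to\Gamma$.
\item All finitely generated subgroups of $\Lambda$ are negligible in $\Gamma$.
\item Some co-amenable subgroup $\Lambda_0\le\Lambda$ is negligible in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A choice of coset representatives gives a $\Lambda$--equivariant map $\Gamma\to\Lambda$. Pull back along it.

(2) The fixed sets in $\mathcal N(\Gamma)$ of the finitely generated subgroups are compact and have the finite intersection property.

(3) Let $E\in\mathcal N(\Gamma)$ be fixed by $\Lambda_0$, and let $\nu$ be an invariant mean on $\Lambda/\Lambda_0$. Then $\Phi\mapsto\nu\big(s\Lambda_0\mapsto(sE)[\Phi]\big)$ is a null random map fixed by $\Lambda$.
\end{proof}

Since Fubini's theorem fails for means, some care is needed to combine random maps equivariantly.

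\begin{lemma}\label{lem:glue}
Let $\Omega$ be a $\Gamma$--set with a $\Gamma$--invariant partition. Suppose that each piece $Z$ carries a random map $E_Z\colon Z\to\Gamma$, and that $\gamma E_Z=E_{\gamma Z}$ for all $\gamma\in\Gamma$. Then there is a $\Gamma$--fixed random map $\Omega\to\Gamma$ which restricts to $E_Z$ on every $Z$.
\end{lemma}

\begin{proof}
A local function $\Phi$ depends only on the restrictions of $f$ to finitely many distinct pieces $Z_1,\dots,Z_p$. Apply the functionals $E_{Z_1},\dots,E_{Z_p}$ one after another, each in its own variable. Let $E[\Phi]$ be the average of the results over all $p!$ orders.

Adding a piece on which $\Phi$ does not depend leaves this number unchanged. Indeed, the new functional has no effect, and every order of the old pieces occurs equally often. Hence $E$ is a well-defined random map with the required restrictions. It is $\Gamma$--fixed because the construction involves no choices.
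\end{proof}

\subsection{An application of the law of large numbers}\label{sec:lln}

Monod's vanishing theorem for lamplighter groups \cite{Mon22} uses the ergodicity of Bernoulli shifts on commuting copies of a group; see also \cite{CFLM1}. The next proof also fills commuting copies with independent random elements. It needs no element that shifts the copies. Instead, we place the given elements in a randomly chosen copy, where they become undetectable as the number of copies grows.

\begin{proposition}\label{prop:lln}
If $\Lambda$ is almost displaceable in $\Gamma$, then it is negligible in $\Gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closure}, it suffices to construct an $H$--fixed null random map $H\to\Gamma$ for a finitely generated displaceable subgroup $H\le\Gamma$. Fix a probability measure $\lambda$ on the countable set $H$ that gives every element positive mass.

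Given $m$, choose $w_1,\dots,w_m$ as in the definition of displaceability. Then
$$\pi\colon H^m\to\Gamma,\qquad\pi(h_1,\dots,h_m)=\prod_{i=1}^m w_ih_iw_i^{-1}$$
is a homomorphism. Let $a_{i,g}$, for $1\le i\le m$ and $g\in H$, be independent random elements of $H$ with law $\lambda$. Let $I$ be uniformly distributed in $\{1,\dots,m\}$ and independent of them. Put
$$x_g=\pi(a_{1,g},\dots,a_{m,g}),\qquad f(g)=g\,w_I^{-1}x_g .$$
The expectation $\mathbb E$ defines a random map $E_m\colon H\to\Gamma$. It is $H$--fixed, because $({}^hf)(g)=g\,w_I^{-1}x_{h^{-1}g}$ and the $x_g$ are independent and identically distributed.

Fix $k\ge1$, $\varphi\in\mathcal A^k$ and $\mathbf g=(g_0,\dots,g_k)\in H^{k+1}$. We claim that
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}E_m[\varphi(f(g_0),\dots,f(g_k))]=0 .
\end{equation}
If two of the $g_j$ coincide, every term is zero. Otherwise the tuples $\mathbf a_i=(a_{i,g_0},\dots,a_{i,g_k})$ are independent with law $\lambda^{\otimes(k+1)}$. Write
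$$F(\mathbf a_1,\dots,\mathbf a_m)=\varphi(x_{g_0},\dots,x_{g_k}).$$
Exchanging $x_{g_0}$ and $x_{g_1}$ preserves the joint law and changes the sign of $\varphi$, so $\mathbb E F=0$. Since $\varphi$ is invariant and $\pi$ is a homomorphism,
\begin{align*}
\varphi(f(g_0),\dots,f(g_k))&=\varphi(w_Ig_0w_I^{-1}x_{g_0},\dots,w_Ig_kw_I^{-1}x_{g_k})\\
&=F(\mathbf a_1,\dots,\mathbf g\mathbf a_I,\dots,\mathbf a_m).
\end{align*}
With respect to $\lambda^{\otimes(k+1)}$, the law of $\mathbf g\mathbf a_i$ has density
$$\rho(h_0,\dots,h_k)=\prod_{j=0}^k\frac{\lambda(g_j^{-1}h_j)}{\lambda(h_j)} .$$
Therefore
$$E_m[\varphi(f(g_0),\dots,f(g_k))]=\mathbb E\Big[F(\mathbf a_1,\dots,\mathbf a_m)\Big(\frac1m\sum_{i=1}^m\rho(\mathbf a_i)-1\Big)\Big].$$
Here $|F|\le\|\varphi\|_\infty$. The variables $\rho(\mathbf a_i)$ are independent with mean $1$, and their common law does not depend on $m$. The law of large numbers in $L^1$ gives \eqref{eq:limit}.

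Any cluster point of the sequence $(E_m)$ is thus $H$--fixed and null.
\end{proof}

If $\Lambda$ is almost displaceable and $\psi\colon\Lambda\to\Gamma$ is a homomorphism, then $\psi(\Lambda)$ is almost displaceable in $\Gamma$. Indeed, an invariant mean on $\Lambda/\Lambda_0$ pushes forward to $\psi(\Lambda)/\psi(\Lambda_0)$, and every finitely generated subgroup of $\psi(\Lambda_0)$ is the image of one of $\Lambda_0$. This gives the following.

\begin{corollary}\label{cor:image}
If all path components of $A$ have almost displaceable fundamental group, then $A$ is negligible in every space containing it, including $A$ itself.
\end{corollary}

\medskip\noindent{\bf Examples.} The following groups are almost displaceable.

(a) Groups with \emph{commuting conjugates}, in which every finitely generated subgroup commutes with one of its conjugates. Take $\Lambda_0=\Lambda$. Given $m$ commuting conjugates of $H$, we obtain $2m$ by applying the assumption to the subgroup they generate.

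(b) The wreath product $G\wr\Z$ of any group $G$, with $\Lambda_0=\bigoplus_\Z G$.

(c) Groups of orientation-preserving homeomorphisms of $\R$ with no global fixed point and with amenable groups of germs at $\pm\infty$. The compactly supported elements form a normal subgroup $\Lambda_0$ with amenable quotient. A finitely generated subgroup of $\Lambda_0$ is supported in an interval $[a,b]$. Some element $w$ satisfies $w(a)>b$, and its powers displace this subgroup. This covers Thompson's group $F$ and the finitely presented non-amenable group of Lodha and Moore \cite{LM16}, whose germs at infinity are affine.

(d) A finitely presented group containing all finitely presented groups. We adapt a construction from \cite{FLM24}. Let $U$ be Higman's universal finitely presented group \cite{Hig61}. Embedding $U\wr\Z/2$ in $U$ gives an injection $\psi\colon U\to U$ whose image commutes with one of its conjugates in $U$. Let
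$$\Lambda=\langle U,t\mid tut^{-1}=\psi(u)\ (u\in U)\rangle,\qquad\Lambda_0=\bigcup_{k\ge0}t^{-k}Ut^k .$$
Then $\Lambda$ is finitely presented and $\Lambda/\Lambda_0\cong\Z$. The group $\Lambda_0$ has commuting conjugates because $t^{-k}Ut^k=t^{-k-1}\psi(U)t^{k+1}$.

\subsection{Cone operators}\label{sec:cones}

We use the following theorem of Ivanov \cite{Iva87}; see also \cite[Chapter 5]{Fri17}.

\begin{theorem}[Ivanov]\label{thm:ivanov}
For a simply connected countable CW complex $Q$, the augmented complex $0\to\R\to C_b^0(Q)\to C^1_b(Q)\to\cdots$ has a contracting homotopy of norm at most $1$ in every degree.
\end{theorem}

Countability can be dropped. A simply connected CW complex is the directed union of its countable simply connected subcomplexes $Q_\alpha$. Let $L_\alpha$ be their contracting homotopies. Then $Lu(\tau)=\lim_\alpha L_\alpha(u|_{Q_\alpha})(\tau)$, with the limit taken along a cofinal ultrafilter, is a contracting homotopy of norm at most $1$.

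Let $X$ be a connected CW complex with universal cover $\widetilde X$ and deck group $\Gamma$. We identify $C^k_b(X)$ with the $\Gamma$--invariant part of $C^k_b(\widetilde X)$. Let $D_k(\widetilde X)$ be the Banach dual of $C^k_b(\widetilde X)$. It contains the singular chains $C_k(\widetilde X)$ isometrically. We augment both complexes by $C_{-1}=D_{-1}=\R$.

Dualizing Theorem \ref{thm:ivanov} gives an operator $\kappa$ of degree $1$ on $D_*(\widetilde X)$. Its conjugates $\kappa_g=g\kappa g^{-1}$, for $g\in\Gamma$, satisfy
\begin{equation}\label{eq:cone}
\partial\kappa_g+\kappa_g\partial=\id,\qquad\|\kappa_g\|\le1,\qquad\gamma\kappa_g=\kappa_{\gamma g}\gamma .
\end{equation}
Fix an equivariant map of sets $r\colon\widetilde X\to\Gamma$. For a singular simplex $\sigma$, let $r(\sigma)$ be the value of $r$ on its first vertex.

\begin{lemma}\label{lem:homotopy}
There are constants $\mu_k$, depending only on $k$, with the following property. Let $\Theta\colon C_*(\widetilde X)\to D_*(\widetilde X)$ be an equivariant chain map which is the identity in degree $-1$ and has norm at most $(k+1)!$ in degree $k$. Then there are equivariant maps $h\colon C_k(\widetilde X)\to D_{k+1}(\widetilde X)$ of norm at most $\mu_k$ such that
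$$\id-\Theta=\partial h+h\partial .$$
Moreover, $h\sigma=0$ whenever $\Theta$ fixes $\sigma$ and all its faces of every dimension.
\end{lemma}

\begin{proof}
Put $h=0$ in degree $-1$, and inductively
$$h\sigma=\kappa_{r(\sigma)}(\sigma-\Theta\sigma-h\partial\sigma).$$
By induction the expression in brackets is a cycle, so \eqref{eq:cone} gives the homotopy identity. The other claims also follow by induction, with $\mu_{-1}=0$ and $\mu_k=1+(k+1)!+(k+1)\mu_{k-1}$.
\end{proof}

Such maps act on $C^*_b(X)$ by $\Theta^*u(\sigma)=\langle\Theta\sigma,u\rangle$ and $h^*u(\sigma)=\langle h\sigma,u\rangle$. Then
\begin{equation}\label{eq:homotopy}
u-\Theta^*u=\delta h^*u+h^*\delta u .
\end{equation}
The next lemma is a quantitative form of Gromov's mapping theorem. It is needed only for Theorem \ref{thm:D}.

\begin{lemma}\label{lem:uniform}
Let $(X,B)$ be a pair of connected CW complexes such that $\pi_1B\to\pi_1X$ is an isomorphism. For $k\ge1$, every cocycle $u\in C^k_b(X,B)$ equals $\delta b$ for some $b\in C_b^{k-1}(X,B)$ with $\|b\|_\infty\le\mu_{k-1}\|u\|_\infty$.
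\end{lemma}

\begin{proof}
The preimage $\widetilde B\subset\widetilde X$ is a universal cover of $B$. So $D_*(\widetilde B)\subset D_*(\widetilde X)$ has its own cone operators $\kappa'_g$. Define $\Theta\colon C_*(\widetilde X)\to D_*(\widetilde B)$ inductively, starting with the identity in degree $-1$. Put $\Theta\sigma=\sigma$ if $\sigma$ lies in $\widetilde B$, and $\Theta\sigma=\kappa'_{r(\sigma)}\Theta\partial\sigma$ otherwise.

This is an equivariant chain map of norm at most $(j+1)!$ in degree $j$, and $\Theta^*u=0$. By Lemma \ref{lem:homotopy} and \eqref{eq:homotopy}, the cochain $b=h^*u$ has the required properties.
\end{proof}

\subsection{Proof of isometry}\label{sec:isometry}

\begin{proposition}\label{prop:operator}
Let $A$ and $B$ be disjoint subspaces of a topological space $X$, with $A$ negligible in $X$. Then $C^*_b(X,B)$ carries a cochain map $\Theta^*$ of norm at most $1$ and an operator $h^*$ of degree $-1$ satisfying \eqref{eq:homotopy}, such that every $\Theta^*u$ vanishes on all simplices of positive dimension in $A$.
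\end{proposition}

\begin{proof}
Assume first that $X$ is a connected CW complex and that $A,B$ are subcomplexes. We keep the notation of Section \ref{sec:cones} and write $\widetilde A$ for the preimage of $A$.

\emph{Step 1: a random map on $\widetilde A$.} The stabilizer $\Gamma_Z$ of a path component $Z$ of $\widetilde A$ is conjugate to the image of the fundamental group of a component of $A$. So it fixes a point of $\mathcal N(\Gamma)$. Pulling this point back along $r|_Z$ gives a $\Gamma_Z$--fixed null random map $E_Z\colon Z\to\Gamma$.

Do this for one $Z$ in each $\Gamma$--orbit, and put $E_{\gamma Z}=\gamma E_Z$. Lemma \ref{lem:glue} yields a $\Gamma$--fixed random map $E\colon\widetilde A\to\Gamma$ whose restriction to every path component is null.

\emph{Step 2: joins.} For $p\ge0$, $g_1,\dots,g_p\in\Gamma$ and $\tau\in D_q(\widetilde X)$ with $q\ge-1$, define
$$(g_1,\dots,g_p)*\tau=\frac1{p!}\sum_{\pi\in S_p}\operatorname{sign}(\pi)\,\kappa_{g_{\pi(1)}}\cdots\kappa_{g_{\pi(p)}}\tau .$$
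This is alternating in the $g_i$, is equivariant, and has norm at most $\|\tau\|$. Moving $\partial$ past the cone operators by \eqref{eq:cone} gives
\begin{equation}\label{eq:join}
\begin{split}
\partial\big((g_1,\dots,g_p)*\tau\big)={}&\sum_{i=1}^p(-1)^{i-1}(g_1,\dots,\widehat{g_i},\dots,g_p)*\tau\\
&+(-1)^p(g_1,\dots,g_p)*\partial\tau .
\end{split}
\end{equation}

\emph{Step 3: the chain map.} Let $\sigma$ be a singular simplex in $\widetilde X$ with vertices $x_0,\dots,x_k$. Let $j_1<\dots<j_p$ be the indices of the vertices lying in $\widetilde A$. Let $\sigma'$ be the face spanned by the other vertices, with $\sigma'=1\in D_{-1}$ if there are none. Let $\varepsilon(\sigma)$ be the sign of the shuffle that moves $j_1,\dots,j_p$ to the front. For a map $f\colon\widetilde A\to\Gamma$ put
$$\Theta_f\sigma=\varepsilon(\sigma)\,(f(x_{j_1}),\dots,f(x_{j_p}))*\sigma',$$
and let $\Theta_f$ be the identity in degree $-1$.

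If the shuffle moves position $j$ to position $j'$, then $\varepsilon(\partial_j\sigma)=(-1)^{j+j'}\varepsilon(\sigma)$. Together with \eqref{eq:join}, this shows that $\Theta_f$ is a chain map. It has norm at most $1$ and satisfies $\gamma\Theta_f=\Theta_{{}^\gamma f}\gamma$.

For $u\in C^k_b(\widetilde X)$, the function $f\mapsto\langle\Theta_f\sigma,u\rangle$ is local. We may therefore define $\Theta\sigma\in D_k(\widetilde X)$ by
$$\langle\Theta\sigma,u\rangle=E\big[\langle\Theta_f\sigma,u\rangle\big].$$
Then $\Theta$ is a chain map of norm at most $1$. It is equivariant because $E$ is $\Gamma$--fixed.

Let $h$ be given by Lemma \ref{lem:homotopy}. If $\sigma$ has no vertex in $\widetilde A$, then $\Theta\sigma=\sigma$ and $h\sigma=0$. Hence $\Theta^*$ and $h^*$ preserve $C^*_b(X,B)$.

\emph{Step 4: vanishing on $A$.} Let $u\in C^k_b(X)$ with $k\ge1$. The function
$$\varphi(g_0,\dots,g_k)=\langle(g_0,\dots,g_k)*1,u\rangle$$
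belongs to $\mathcal A^k$. A simplex $\sigma$ in $\widetilde A$ lies in a single path component $Z$, so
$$\Theta^*u(\sigma)=E_Z[\varphi(f(x_0),\dots,f(x_k))]=0 .$$

\emph{Step 5: general spaces.} The norms of $\Theta^*$ and $h^*$ are bounded independently of the space. So disconnected CW complexes can be treated one component at a time.

For arbitrary $X$, let $X'$ be the geometric realization of the singular set $S(X)$, and let $A',B'\subset X'$ be the disjoint subcomplexes given by $A,B$. The maps $X'\to X$ and $A'\to A$ are weak equivalences, so $A'$ is negligible in $X'$. The canonical simplicial maps $i\colon S(X)\to S(X')$ and $q\colon S(X')\to S(X)$ respect the subspaces and satisfy $qi=\id$. Thus $i^*\Theta^*q^*$ and $i^*h^*q^*$ are the required operators.
\end{proof}

\begin{theorem}\label{thm:isometry}
Let $(X,Y)$ be a pair of topological spaces, let $A$ be a union of path components of $Y$, and put $B=Y-A$. Suppose that $A$ is negligible in $X$, and let $n\ge2$. Then
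$$j^*\colon H^n_b(X,Y)\to H^n_b(X,B)$$
has an isometric linear section, and its kernel is isomorphic to $H_b^{n-1}(A)$. In particular, $j^*$ is an isometric isomorphism if and only if $H^{n-1}_b(A)=0$.
\end{theorem}

\begin{proof}
Every simplex in $Y$ lies in $A$ or in $B$. So in positive degrees $\Theta^*$ maps $C^*_b(X,B)$ into $C^*_b(X,Y)$. For $n\ge2$ it induces a map $H^n_b(X,B)\to H^n_b(X,Y)$, which is a section of $j^*$ by \eqref{eq:homotopy}. Neither this section nor $j^*$ increases the seminorm, so the section is isometric.

Now consider the exact sequence
$$H^{n-1}_b(X,B)\to H^{n-1}_b(A)\to H^n_b(X,Y)\to H^n_b(X,B).$$
Its first map is zero, because every cocycle $u$ of degree $n-1\ge1$ is cohomologous to $\Theta^*u$. This identifies the kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:image}, $A$ is negligible both in $X$ and in itself. Applied to the space $A$, Proposition \ref{prop:operator} shows that every bounded cocycle $u$ of positive degree on $A$ equals $\delta h^*u$. Hence
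\begin{equation}\label{eq:acyclic}
H^k_b(A)=0\qquad\text{for all }k\ge1,
\end{equation}
and Theorem \ref{thm:isometry} applies.
\end{proof}

Taking for $A$ an Eilenberg--MacLane space in \eqref{eq:acyclic} shows that almost displaceable groups are boundedly acyclic.

\section{Simplicial volume}

We now prove the remaining statements of the introduction. By Proposition \ref{prop:lln}, we may work with negligible subspaces in place of almost displaceable ones. The passage from bounded cohomology to open manifolds follows the duality approach of \cite{Loh08,KK15}.

\subsection{Bounded cohomology and $\ell^1$--homology}

By the Hahn--Banach theorem, every $\alpha\in H_n(X,Y)$ satisfies
\begin{equation}\label{eq:duality}
\|\alpha\|_1=\max\{\langle u,\alpha\rangle\mid u\in C^n_b(X,Y),\ \delta u=0,\ \|u\|_\infty\le1\}.
\end{equation}
The homology of the $\ell^1$--completion of the singular chain complex is denoted by $H_*^{\ell^1}$. We use two results of L\"oh \cite{Loh08}.
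\begin{itemize}
\item[(L1)] A continuous map that induces isomorphisms in bounded cohomology in all degrees also induces isomorphisms in $\ell^1$--homology.
\item[(L2)] The interior of an oriented compact $n$--manifold $V$ has finite simplicial volume if and only if $[\partial V]$ vanishes in $H^{\ell^1}_{n-1}(\partial V)$.
\end{itemize}

Let $c$ be a locally finite fundamental cycle of an oriented $n$--manifold $M$ without boundary, and let $K\subset M$ be compact. The terms of $c$ meeting $K$ form a finite chain which represents $[M,M-K]$. Hence
\begin{equation}\label{eq:easy}
\|M,M-K\|\le\|M\| .
\end{equation}
If $\|c\|_1<\infty$, then bounded cochains can be evaluated on $c$. By absolute convergence, coboundaries of bounded cochains vanish on $c$. Moreover,
\begin{equation}\label{eq:eval}
u(c)=\langle u,[M,M-K]\rangle\qquad\text{for all cocycles }u\in C^n_b(M,M-K).
\end{equation}

\subsection{Geometric simplicial volume}

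We need a variant of the usual smoothing of singular simplices.

\begin{lemma}\label{lem:lip}
On a Riemannian manifold $M$ there is a chain map $\mathcal S$ which sends each singular simplex to a Lipschitz simplex and fixes all Lipschitz simplices.
\end{lemma}

\begin{proof}
By induction on $k$, we choose for each $k$--simplex $\sigma$ a homotopy to a Lipschitz simplex $\mathcal S\sigma$. We require these homotopies to be compatible with faces, and constant when $\sigma$ is Lipschitz.

The homotopies of the faces extend to a homotopy from $\sigma$ to a simplex $\sigma'$ which is Lipschitz on $\partial\Delta^k$. It suffices to deform $\sigma'$, relative to its boundary, to a Lipschitz map.

Embed $M$ in a Euclidean space with a smooth neighborhood retraction. In that space, let $G$ be a Lipschitz extension of $\sigma'|_{\partial\Delta^k}$ and let $G'$ be a smooth approximation of $\sigma'$. Let $\chi\colon\Delta^k\to[0,1]$ be a Lipschitz function which equals $1$ on $\partial\Delta^k$ and is supported close to it. Then $\chi G+(1-\chi)G'$ is Lipschitz, agrees with $\sigma'$ on the boundary, and can be made uniformly close to $\sigma'$. Retracting the linear homotopy between these two maps to $M$ gives the deformation.
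\end{proof}

\subsection{Simplicial volume of open manifolds}

The following theorem contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:open}
Let $M$ be a connected, oriented manifold without boundary, of dimension $n\ge2$. Let $K\subset M$ be compact with $M-K$ negligible in $M$. If $\|M\|<\infty$, then $\|M\|=\|M,M-K\|$. If $\|M,g\|_\Lip<\infty$, then also $\|M,g\|_\Lip=\|M,M-K\|$.
\end{theorem}

\begin{proof}
Let $c$ be any locally finite fundamental cycle of finite norm, and put
$$d(c)=\inf\{\|c+\partial b\|_1\mid b\text{ a finite }(n+1)\text{--chain}\}.$$
Apply the Hahn--Banach theorem in the space of $\ell^1$--chains. It gives $u\in C^n_b(M)$ which vanishes on boundaries and satisfies $\|u\|_\infty\le1$ and $u(c)=d(c)$. In particular, $u$ is a cocycle.

Use Proposition \ref{prop:operator} with $A=M-K$ and $B=\emptyset$. The cocycle $\Theta^*u=u-\delta h^*u$ lies in $C^n_b(M,M-K)$ and has norm at most $1$. By \eqref{eq:eval},
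$$d(c)=u(c)=\Theta^*u(c)=\langle\Theta^*u,[M,M-K]\rangle\le\|M,M-K\| .$$
Each $c+\partial b$ is a locally finite fundamental cycle, so $\|M\|\le d(c)$. With \eqref{eq:easy}, this proves the first claim.

If $\|M,g\|_\Lip<\infty$, choose $c$ with finite norm and finite Lipschitz constant. For every finite chain $b$, the chain
$$\mathcal S(c+\partial b)=c+\partial\mathcal Sb$$
is a locally finite fundamental cycle. Its Lipschitz constant is finite, and its norm is at most $\|c+\partial b\|_1$. Thus
$$\|M,g\|_\Lip\le d(c)\le\|M,M-K\|\le\|M\|\le\|M,g\|_\Lip .\qedhere$$
\end{proof}

\subsection{Compact manifolds with almost displaceable boundary}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By \eqref{eq:acyclic}, every component of $\partial V$ has the bounded cohomology of a point. So $H^{\ell^1}_{n-1}(\partial V)=0$ by (L1), and $\|M\|<\infty$ by (L2).

Let $K$ be the complement in $V$ of an open collar of $\partial V$. The pairs $(M,M-K)$ and $(V,\partial V)$ are homotopy equivalent, so $\|M,M-K\|=\|V,\partial V\|$. By Corollary \ref{cor:image}, $M-K$ is negligible in $M$. Now apply Theorem \ref{thm:open}.
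\end{proof}

\begin{remark}
Every finitely presented almost displaceable group occurs in Corollary \ref{cor:C} with $\|V,\partial V\|>0$, in each dimension $n\ge5$. Take the connected sum of a closed hyperbolic manifold with a regular neighborhood of a presentation complex in $\R^n$.
\end{remark}

The freedom to keep the subspace $B$ gives subadditivity with no condition on the remaining boundary.

\begin{corollary}\label{cor:cut}
Let $V$ be an oriented compact manifold of dimension at least $2$. Let $V'$ be obtained by cutting $V$ along a closed bicollared hypersurface $\Sigma$ in its interior. If $\Sigma$ is almost displaceable in $V$, then $\|V,\partial V\|\le\|V',\partial V'\|$.
\end{corollary}

\begin{proof}
Let $u$ realize the maximum in \eqref{eq:duality} for $[V,\partial V]$. By Proposition \ref{prop:operator} with $A=\Sigma$ and $B=\partial V$, we may assume that $u$ also vanishes on $\Sigma$. The gluing map $q\colon(V',\partial V')\to(V,\Sigma\cup\partial V)$ sends $[V',\partial V']$ to the image of $[V,\partial V]$. Hence $\|V,\partial V\|=\langle q^*u,[V',\partial V']\rangle\le\|V',\partial V'\|$.
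\end{proof}

The proportionality principle of \cite{KK15} for pinched negative curvature extends as follows.

\begin{corollary}\label{cor:prop}
Let $M_1,M_2$ be connected, oriented, complete Riemannian manifolds of dimension at least $2$, with finite volume, bounded sectional curvature and isometric universal covers. If each $M_i$ contains a compact set whose complement is almost displaceable in $M_i$, then
$$\frac{\|M_1\|}{\Vol(M_1)}=\frac{\|M_2\|}{\Vol(M_2)} .$$
\end{corollary}

\begin{proof}
A complete manifold of finite volume and bounded sectional curvature has finite Lipschitz simplicial volume \cite{Gro82,LS09}. By Theorem \ref{thm:open}, the latter equals $\|M_i\|$. For complete manifolds of finite volume with curvature bounded above, the ratio of Lipschitz simplicial volume to volume depends only on the Riemannian universal cover \cite[Theorem 1.4]{Str17}; see also \cite{Fra16}.
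\end{proof}

\subsection{Manifolds for which equality fails}

We remove from a large hyperbolic manifold a handlebody which carries the fundamental group of the complement of a totally geodesic hypersurface. The relative simplicial volume is then controlled by the hypersurface alone, while the simplicial volume of the interior still detects the whole volume.

\begin{proof}[Proof of Theorem \ref{thm:D}]
By a theorem of Millson \cite{Mil76}, there is a closed, connected, oriented hyperbolic $n$--manifold $X_1$ containing a closed, connected, two-sided, non-separating totally geodesic hypersurface $\Sigma$. Let $X=X_d$ be the $d$--fold cyclic cover defined by the intersection number with $\Sigma$. Choose one lift of $\Sigma$ and denote it again by $\Sigma$. It does not separate $X$.

The components of the preimage of $X-\Sigma$ in $\mathbb H^n$ are convex. In particular, $X-\Sigma$ is $\pi_1$--injective in $X$. Let $T\cong\Sigma\times[-1,1]$ be a tubular neighborhood of $\Sigma$, and put $W=X-\operatorname{int}T$.

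Choose a handle decomposition of $W$, ordered by index. Let $P\subset\operatorname{int}W$ be the union of the handles of index at most $2$, and put $U=W-\operatorname{int}P$. Then $U$ is built from $\partial P$ with handles of index at least $3$. Dually, $P$ is built from $\partial P$ with handles of index at least $n-2\ge3$. Hence $P$, $\partial P$ and $U$ are connected, and the inclusions
$$\partial P\subset P\subset W,\qquad\partial P\subset U$$
induce isomorphisms on $\pi_1$. Define
$$V=V_d=X-\operatorname{int}P=U\cup T,\qquad M=M_d=X-P .$$
The boundary $\partial V=\partial P$ is $\pi_1$--injective in $X$, and therefore in $V$.

\emph{Step 1: $\|M\|$ is finite.} By Lemma \ref{lem:uniform}, the inclusion $\partial P\subset P$ induces an isomorphism in bounded cohomology. By (L1) it does so in $\ell^1$--homology. The class $[\partial P]$ vanishes in $P$, so it vanishes in $H_{n-1}^{\ell^1}(\partial P)$. Now apply (L2).

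\emph{Step 2: $\|V,\partial V\|$ is bounded.} Fix a relative fundamental cycle $c_0$ of $\Sigma\times[-1,1]$, independent of $d$, and regard it as a chain in $T$. There is a relative fundamental cycle $c_1$ of $U$ with $\partial c_1=z-\partial c_0$, where $z$ lies in $\partial P$. Then $c_0+c_1$ is a relative fundamental cycle of $V$.

Let $u\in C^n_b(V,\partial V)$ be a cocycle of norm at most $1$. By Lemma \ref{lem:uniform}, $u|_U=\delta b$ for some $b\in C_b^{n-1}(U,\partial P)$ with $\|b\|_\infty\le\mu_{n-1}$. Thus
$$u(c_0+c_1)=u(c_0)-b(\partial c_0)\le\big(1+(n+1)\mu_{n-1}\big)\|c_0\|_1 .$$
By \eqref{eq:duality}, the right-hand side bounds $\|V,\partial V\|$. It does not depend on $d$.

\emph{Step 3: $\|M\|$ is large.} Let $v_k$ be the supremum of the volumes of geodesic $k$--simplices in hyperbolic space. It is finite for $k\ge2$. Integrating the volume form over straightened simplices defines a cocycle $\omega\in C^n_b(X)$ with
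$$\|\omega\|_\infty\le v_n,\qquad\langle\omega,[X]\rangle=\Vol(X).$$

The metric completion of $X-\Sigma$ is a compact connected manifold with non-empty boundary. On it the volume form equals $d\eta$ for a smooth, hence bounded, $(n-1)$--form $\eta$. By the convexity noted above, straightening preserves simplices in $X-\Sigma$. For an $(n-1)$--simplex $\tau$ in $X-\Sigma$, let $\beta(\tau)$ be the integral of $\eta$ over its straightening. Put $\beta(\tau)=0$ for all other $\tau$.

The cochain $\beta$ is bounded because $v_{n-1}<\infty$. By Stokes' theorem,
$$\omega'=\omega-\delta\beta\in C^n_b(X,X-\Sigma).$$
Let $c$ be a locally finite fundamental cycle of $M$ of finite norm. We apply \eqref{eq:eval} to the compact set $\Sigma\subset M$, noting that $[M,M-\Sigma]$ and $[X]$ have the same image in $H_n(X,X-\Sigma)$. This gives
$$v_n\|c\|_1\ge\omega(c)=\omega'(c)=\langle\omega',[M,M-\Sigma]\rangle=\langle\omega',[X]\rangle=\Vol(X).$$
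Hence $\|M_d\|\ge d\,\Vol(X_1)/v_n$.
\end{proof}

\begin{remark}
There are no such examples in dimensions $2$ and $3$. In dimension $2$ the boundary consists of circles. In dimension $3$, finiteness of $\|M\|$ forces it to consist of spheres and tori. In both cases Theorem \ref{thm:KK} applies. We leave dimension $4$ open.
\end{remark}

\end{document}
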